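\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\MM}{\mathcal M_{\mathrm M}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\fT}{\mathfrak T}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ri}{ri}

\title{A semi-discrete transport approach to the\\ Monge martingale problem in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

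\begin{document}
\maketitle

\begin{abstract}
We study martingale couplings $(X,Y)$ of two laws $\mu,\nu$ on $\R^d$ in which $X$ is a function of $Y$. Nutz, Wang and Zhang (2024) proved that these Monge martingale couplings exist, and are dense, when $d=1$ and $\nu$ is atomless. They conjectured the same in any dimension when $\nu$ is atomless along the irreducible components. We prove the conjecture for all $d$ when the components carry no mass on their relative boundaries. If boundary mass is allowed, we show that it holds for $d\le2$ and fails for $d\ge3$. We then prove existence and density for every absolutely continuous $\nu$ on $\R^d$, with no assumption on the components. In this case Strassen's theorem needs no randomization: every law below $\nu$ in convex order is the law of $\E[Y|h(Y)]$ for some Borel map $h$, where $Y\sim\nu$.
\end{abstract}

\section{Introduction}

In this paper, we study when the randomization can be removed from Strassen's theorem. That theorem \cite{Strassen} says that two laws $\mu,\nu$ on $\R^d$ are in convex order if and only if there are $X\sim\mu$ and $Y\sim\nu$ with $\E[Y|X]=X$. Producing $X$ from $Y$ usually takes an independent source of noise. The \emph{Monge martingale problem} asks whether one can take $X=h(Y)$, and whether such couplings approximate all the others.

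The question has two natural interpretations. In information design, $Y$ is an unknown state and $X$ is the posterior mean after a signal. A Monge coupling is then a deterministic signal, that is, a partition of the state space. In model-free finance, $X$ and $Y$ are the prices of $d$ assets at two dates. Density of Monge couplings means that price bounds are unchanged if one keeps only the models in which the final prices reveal the earlier ones.

Without the martingale constraint, an atomless source measure is enough for the Monge and Kantorovich values to agree \cite{Pratelli}. Nutz, Wang and Zhang \cite{NWZ} obtained the martingale counterpart on the real line: if $\nu$ is atomless, Monge martingale couplings exist and are weakly dense. Their construction rests on the left-curtain coupling \cite{BJ}, hence on the order of $\R$. In higher dimension an atomless $\nu$ is not enough, see Example \ref{ex circle}. The transport splits into irreducible convex components \cite{GKL,DMT,OS}, which may be uncountably many and may share boundary points. The concluding section of \cite{NWZ} conjectures that density holds in $\R^d$ when the pieces of $\nu$ attached to the components are atomless. For $d\ge2$, the results we know of concern discrete $\mu$, where purification theorems apply \cite{DWW,KR}, and the geometry of extreme $\mu$ \cite{KMSW}.

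Our rounding step is in the spirit of the work of B\'en\'ezet, Chassagneux and Yang \cite{BCY} on multiple quantile hedging. They encode a constraint in law by a label with finitely many values, and so obtain a semi-discrete transport problem whose target is prescribed only up to a stochastic order. They round a randomized label to a deterministic one, and a stability estimate shows that the rounding costs nothing. They also use the finite-dimensional dual of the semi-discrete problem. Our argument has similar ingredients, with the convex order in place of first order dominance, the label being the cell of a fine partition that contains $X$. Rounding settles the case of countably many components (Proposition \ref{pr countable}) and leads to the positive answers to the conjecture (Theorem \ref{th positive}). Theorem \ref{th negative} gives a counterexample in $\R^3$. The dual problem lets us describe the components when $\nu$ has a density (Proposition \ref{pr structure}). This yields our main result, Theorem \ref{th main}: for such $\nu$ and every $\mu$ below it, a generic martingale coupling is of Monge type.

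Several ideas are borrowed. The rounding in \cite{BCY} uses a last Brownian increment. We must also preserve barycenters, so we use the theorem of Dvoretzky, Wald and Wolfowitz \cite{DWW} instead. Passing from nearly deterministic couplings to deterministic ones by Baire's theorem is familiar in ergodic theory \cite{BKS}. The counterexample uses a type of extremal coupling discovered by Losert \cite{Losert}. Proposition \ref{pr structure} is closest to the theorem of Caravenna and Daneri \cite{CD} on the faces of a convex function. The volume estimate behind it resembles their approximation by cones, and McCann's displacement interpolation \cite{McCann}. Here, however, no convex function having the components as its faces is given, and we replace it by a minimax argument.

We therefore obtain three results. We settle the conjecture of \cite{NWZ}, with and without boundary mass. We show that, if $\nu$ has a density, all martingale couplings split $\nu$ among the components in the same way, and none charges their relative boundaries. Finally, we prove Strassen's theorem without randomization for these $\nu$, in every dimension.

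Section \ref{se general} states the problem, develops the rounding argument and treats the conjecture. Section \ref{se ac} is devoted to absolutely continuous $\nu$ and to applications. Two lemmas are proved in the appendix.

\paragraph{Notation.}
\begin{itemize}
\item Measures on Euclidean spaces have a finite first moment. For measures of equal mass, $\alpha\preceq\beta$ is the convex order and $W_1$ the Wasserstein distance. For probabilities, $\|\alpha-\beta\|=\sup_B|\alpha(B)-\beta(B)|$.
\item $\cM(\mu,\nu)$ is the set of laws $\pi(\mathrm dx,\mathrm dy)=\mu(\mathrm dx)\pi_x(\mathrm dy)$ of pairs $(X,Y)$ with $X\sim\mu$, $Y\sim\nu$ and $\E[Y|X]=X$. It is convex and weakly compact, and $W_1$ metrizes its weak topology. A \emph{martingale kernel} is a kernel $\kappa$ such that $\kappa_z$ has barycenter $z$.
\item $\cs(\rho)$ is the closed convex hull of the support of $\rho$, and $\ri$ denotes relative interior. The barycenter of a probability $\rho$ lies in $\ri\cs(\rho)$.
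\end{itemize}

\section{Monge martingale problem}\label{se general}

We begin by recalling the irreducible components. We then define the problem and its semi-discrete formulation, and prove two density criteria. The section ends with the answer to the conjecture, in Theorems \ref{th positive} and \ref{th negative}.

\subsection{Martingale setting}

We fix probabilities $\mu\preceq\nu$ on $\R^d$. Let $\cK$ be the standard Borel space of nonempty closed convex subsets of $\R^d$. Given a dense sequence $(q_k)_{k\ge1}$ in $\R^d$, put $u_k(K)=1\wedge\operatorname{dist}(q_k,K)$ and
\[
u(K)=\sum_k2^{-k}u_k(K),\qquad \mathsf d(K,K')=\sum_k2^{-k}|u_k(K)-u_k(K')|.
\]
Then $\mathsf d$ is a metric generating the Borel structure of $\cK$, both $u$ and $\mathsf d$ take values in $[0,1]$, and
\begin{equation}\label{eq nested}
K\subset K'\quad\Longrightarrow\quad \mathsf d(K,K')=u(K)-u(K').
\end{equation}
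In particular, two nested random sets with the same law are almost surely equal. The following is \cite[Theorem 2.1]{DMT}.

\begin{Theorem}[De March and Touzi]\label{th DMT}
There is $\hat\pi\in\cM(\mu,\nu)$ such that, with $C(x):=\cs(\hat\pi_x)$, every $\pi\in\cM(\mu,\nu)$ satisfies $\cs(\pi_x)\subset C(x)$ for $\mu$-a.e.\ $x$. For $x,x'$ outside a $\mu$-null set, $\ri C(x)$ and $\ri C(x')$ are equal or disjoint.
\end{Theorem}

We take a Borel version of $C$ and call its values, outside a Borel null set, the \emph{components} of $(\mu,\nu)$. A coupling $\pi$ is \emph{maximal} if $\cs(\pi_x)=C(x)$ for $\mu$-a.e.\ $x$. Maximal couplings are dense, since $(1-t)\pi+t\hat\pi$ is maximal for $0<t\le1$.

The next lemma will be our way of comparing components.

\begin{Lemma}\label{le overlap}
Let $\sigma\in\cM(\mu,\lambda)$ and $\pi\in\cM(\mu,\nu)$, and let $\kappa$ be a martingale kernel sending $\lambda$ to $\nu$. Set
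\[
r=\frac{\mathrm d\lambda}{\mathrm d(\lambda+\nu)},\qquad \tilde\kappa_z=r(z)\kappa_z+(1-r(z))\delta_z .
\]
The composition of $\frac12(\sigma+\pi)$ with $\tilde\kappa$ belongs to $\cM(\mu,\nu)$. Consequently, $\cs(\kappa_z)\subset C(x)$ for $\sigma$-a.e.\ $(x,z)$, and for $\pi$-a.e.\ $(x,z)$ such that $r(z)>0$.
\end{Lemma}

\begin{proof}
The martingale kernel $\tilde\kappa$ sends $\frac12(\lambda+\nu)$ to $\nu$, which gives the first claim. By Theorem \ref{th DMT}, $\tilde\kappa_z$ is carried by $C(x)$ for $(\sigma+\pi)$-a.e.\ $(x,z)$. It remains to note that $r>0$ holds $\lambda$-a.e.
\end{proof}

\subsection{The problem and its semi-discrete formulation}

\begin{Definition}[Monge martingale coupling]
We denote by $\MM(\mu,\nu)$ the set of $\pi\in\cM(\mu,\nu)$ under which $X=h(Y)$ almost surely, for some Borel map $h$.
\end{Definition}

\begin{Example}[An atomless $\nu$ is not enough]\label{ex circle}
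Let $\nu$ be uniform on the unit circle and $\mu=\frac12\delta_0+\frac12\nu$. Mass starting on the circle cannot move, so there is only one martingale coupling. Given $Y$, the variable $X$ equals $0$ or $Y$ with equal probabilities. Hence $\MM(\mu,\nu)$ is empty.
\end{Example}

The hypothesis of the conjecture excludes this example. We state it as follows.

\begin{Assumption}\label{ass H}
We have $\nu=\int\nu^{C(x)}\mu(\mathrm dx)$ for a kernel $K\mapsto\nu^K$ such that, for a.e.\ component $K$, $\nu^K$ is an atomless probability carried by $K$.
\end{Assumption}

\begin{Remark}
The conjecture is phrased in terms of a disintegration of $\nu$ along the components, and this can be read in two ways. One may require $\nu^K$ to be carried by $\ri K$. One may also take for $\nu^K$ the law of $Y$ given $C(X)=K$ under a martingale coupling, which can charge the relative boundary of $K$. Assumption \ref{ass H} includes both readings, and we answer the question for each.
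\end{Remark}

To measure how far a coupling is from being Monge, we use the injective $1$-Lipschitz map $\theta(x)=x/(1+|x|)$ and set
\[
\mathsf D(\pi)=\E_\pi\big|\theta(X)-\E_\pi[\theta(X)|Y]\big|^2=\inf_{g\in C_b(\R^d;\R^d)}\E_\pi|\theta(X)-g(Y)|^2 .
\]
The function $\mathsf D$ is upper semicontinuous and vanishes exactly on Monge couplings. Thus $\MM(\mu,\nu)$ is always a $G_\delta$ subset of $\cM(\mu,\nu)$. By Baire's theorem, it is dense as soon as each open set $\{\mathsf D<\eta\}$, $\eta>0$, is dense.

This reduces the problem to a semi-discrete one. Split $\mu$ into pieces $\mu_1,\dots,\mu_N$ carried by small sets. By Strassen's theorem, any weights $P^n:\R^d\to[0,1]$ with
\begin{equation}\label{eq relaxed}
\sum_{n=1}^NP^n=1,\qquad \mu_n\preceq P^n\nu\quad(1\le n\le N)
\end{equation}
give a martingale coupling. That coupling has small $\mathsf D$ if $P^n=\1_{\{\chi=n\}}$ for a label $\chi:\R^d\to\{1,\dots,N\}$. So we need to round the weights while keeping the order constraints in \eqref{eq relaxed}. The next two lemmas do this.

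\begin{Lemma}[Rounding]\label{le rounding}
Let $\beta=\beta_1+\dots+\beta_N$ be an atomless measure of mass at most one, with $\beta_n\ge0$, and let $\eta>0$. There is a Borel label $\chi$ such that each $\beta_n':=\1_{\{\chi=n\}}\beta$ has the same mass and barycenter as $\beta_n$, and satisfies $\beta'_n\ll\beta_n$ and $W_1(\beta_n,\beta_n')\le3\eta$.
\end{Lemma}

\begin{proof}
Let $P^n=\mathrm d\beta_n/\mathrm d\beta$. Since $\beta$ is atomless, \cite{DWW} gives, for any finite family of functions $f\in L^1(\beta)$, a label $\chi$ with $\int_{\{\chi=n\}}f\ud\beta=\int fP^n\ud\beta$ for all $n$ and all $f$ in the family. Partition $\R^d$ into Borel sets $D_0,\dots,D_k$ with $\int_{D_0}|y|\ud\beta\le\eta$ and $\operatorname{diam}D_j\le\eta$ for $j\ge1$. Take the family made of the coordinates, the $\1_{D_j}$ and the $\1_{\{P^n=0\}}$. The bound on $W_1$ follows by transporting inside each $D_j$.
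\end{proof}

\begin{Lemma}[Stability]\label{le stability}
Let $K\in\cK$, and let $\alpha$ be a probability with compact support in $\ri K$. Suppose that some $\pi\in\cM(\alpha,\beta)$ has $\cs(\pi_x)=K$ for $\alpha$-a.e.\ $x$. Then there is $\delta>0$ such that $\alpha\preceq\beta'$ for every probability $\beta'$ on $K$ with the same barycenter as $\beta$ and $W_1(\beta,\beta')<\delta$.
\end{Lemma}

Lemma \ref{le stability} is proved in Appendix \ref{app stability}.

\subsection{Martingale couplings as limits of Monge couplings}

\begin{Proposition}\label{pr countable}
If $\nu$ is atomless and $(\mu,\nu)$ has countably many components, then $\MM(\mu,\nu)$ is dense in $\cM(\mu,\nu)$.
\end{Proposition}

\begin{proof}
Fix a maximal $\pi$ and $\epsilon>0$. Recall that $x\in\ri C(x)$ for $\mu$-a.e.\ $x$. By inner regularity, there are disjoint compact sets $A_1,\dots,A_N$, of positive $\mu$-measure and diameter at most $\epsilon$, such that $C$ is a constant $K_n$ on $A_n$, $A_n\subset\ri K_n$, and the complement $A_0$ of their union has $\mu(A_0)\le\epsilon$.

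Put $\mu_n=\1_{A_n}\mu$ and $\nu_n=\pi(A_n\times\cdot)$. Apply Lemma \ref{le rounding} to $\nu_1+\dots+\nu_N$, and call $\chi$ and $\nu_n'$ the results. Each $\nu_n'$ is carried by $K_n$. For $\eta$ small enough, $\sum_nW_1(\nu_n,\nu_n')\le\epsilon$, and Lemma \ref{le stability}, applied to the normalized measures, gives $\mu_n\preceq\nu_n'$ for all $n\ge1$. Choose martingale couplings $\pi_n'$ of $\mu_n$ and $\nu_n'$. Then
\[
\pi'=\1_{A_0\times\R^d}\,\pi+\sum_{n=1}^N\pi_n'\in\cM(\mu,\nu),\qquad W_1(\pi,\pi')\le2\epsilon .
\]
Pick $x_n\in A_n$. Predicting $\theta(X)$ by $\theta(x_{\chi(Y)})$ shows that $\mathsf D(\pi')\le\epsilon^2+4\epsilon$. Since maximal couplings are dense, Baire's theorem concludes the proof.
\end{proof}

With uncountably many components, we work on each of them separately. This is possible when $Y$ reveals which component is being used.

\begin{Proposition}\label{pr glue}
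Let $\pi\in\cM(\mu,\nu)$, and let $\ell,J$ be Borel maps from $\R^d$ to a standard Borel space with $\ell(X)=J(Y)$ $\pi$-a.s. Let $\pi^l$ be the law of $(X,Y)$ given $\ell(X)=l$, with marginals $\mu^l,\nu^l$. If $\MM(\mu^l,\nu^l)$ is dense in $\cM(\mu^l,\nu^l)$ for a.e.\ $l$, then $\pi$ is in the closure of $\MM(\mu,\nu)$.
\end{Proposition}

\begin{proof}
We condition on a function of $X$, so $\pi^l\in\cM(\mu^l,\nu^l)$. For $\epsilon>0$, the set
\[
\{(l,\gamma):\ \gamma\in\cM(\mu^l,\nu^l),\ \mathsf D(\gamma)=0,\ W_1(\gamma,\pi^l)\le\epsilon\}
\]
is Borel, and almost all its sections are nonempty. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Kechris} gives a universally measurable selection $l\mapsto\gamma^l$. Let $\pi'$ be its integral against the law of $\ell(X)$. Then $\pi'\in\cM(\mu,\nu)$ and $W_1(\pi,\pi')\le\epsilon$. Under $\gamma^l$ we have $J(Y)=l$. Conditioning on $Y$ under $\pi'$ therefore fixes $l$, and $\mathsf D(\pi')$ is the average of the $\mathsf D(\gamma^l)$, which is zero.
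\end{proof}

\begin{Corollary}\label{co criterion}
Suppose that a Borel map $J:\R^d\to\cK$ satisfies $C(X)=J(Y)$ a.s.\ under every $\pi\in\cM(\mu,\nu)$. Suppose also that $\nu(\,\cdot\,|J=K)$ is atomless for a.e.\ component $K$ that is not a singleton. Then $\MM(\mu,\nu)$ is dense in $\cM(\mu,\nu)$.
\end{Corollary}

\begin{proof}
Apply Proposition \ref{pr glue} to a maximal $\pi$, with $\ell=C$. If $K$ is a singleton, both marginals of $\pi^K$ are the same Dirac mass. Otherwise they form a pair whose only component is $K$, and Proposition \ref{pr countable} applies.
\end{proof}

\subsection{The conjecture of Nutz, Wang and Zhang}

\begin{Theorem}\label{th positive}
Under Assumption \ref{ass H}, $\MM(\mu,\nu)$ is a dense $G_\delta$ subset of $\cM(\mu,\nu)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\nu^K(\ri K)=1$ for a.e.\ component $K$;
\item[(b)] there are countably many components;
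\item[(c)] $d\le2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assumption \ref{ass H} implies that $\nu$ is atomless, and that a.e.\ component has dimension at least one. Proposition \ref{pr countable} then gives (b), which covers $d=1$. We treat (a) in Step 1, and $d=2$ in Steps 2 and 3. The maps $J$ defined below on unions of relative interiors have analytic graphs. They are thus universally measurable, and we use Borel versions.

\medskip\noindent\textbf{Step 1.}
In case (a), let $J(y)$ be the component whose relative interior contains $y$. It is defined $\nu$-a.e., its law under $\nu$ is the law of $C$ under $\mu$, and $\nu(\,\cdot\,|J=K)=\nu^K$. By \eqref{eq nested} and Corollary \ref{co criterion}, it suffices to prove that $J(Y)\subset C(X)$ under every $\pi\in\cM(\mu,\nu)$.

For $v\in\ri C(x)$, consider
\[
w\longmapsto\int\log\big(1+e^{w\cdot(y-v)}\big)\,\hat\pi_x(\mathrm dy)
\]
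on the linear span of $C(x)-v$. This function is strictly convex. It is coercive because $\int(w\cdot(y-v))^+\hat\pi_x(\mathrm dy)>0$ for $w\ne0$ in that span. Its unique minimizer $w(x,v)$ is measurable in $(x,v)$. The first order condition reads
\begin{equation}\label{eq tilt}
\int s(x,v,y)(y-v)\,\hat\pi_x(\mathrm dy)=0,\qquad s(x,v,y):=\frac1{1+e^{-w(x,v)\cdot(y-v)}}\in(0,1).
\end{equation}

Draw $X\sim\mu$ and then, independently given $X$, $Y\sim\hat\pi_X$ and $V\sim\nu^{C(X)}$. Set $Z=V$ with probability $s(X,V,Y)$, and $Z=Y$ otherwise. By \eqref{eq tilt}, $\E[Y|X,Z]=Z$, hence also $\E[Z|X]=X$. Let $\lambda$ be the law of $Z$, and $\kappa_z$ the law of $Y$ given $Z=z$.

Since $s>0$ and $V\sim\nu$, we have $\nu\ll\lambda$. Since $s>0$ and $Y\in\cs(\kappa_Z)$ a.s., we have $Y\in\cs(\kappa_V)$ a.s. Conditioning on $(X,V)$ gives $J(V)=C(X)\subset\cs(\kappa_V)$. Now apply Lemma \ref{le overlap}, in which $r>0$ $\nu$-a.e. We obtain $J(y)\subset\cs(\kappa_y)\subset C(x)$ for $\pi$-a.e.\ $(x,y)$, as required.

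\medskip\noindent\textbf{Step 2.}
Let $d=2$. Let $\cC_0$ consist of the two-dimensional components, and of the one-dimensional components whose relative interior meets another component. We show that $\cC_0$ is countable. This is clear for the two-dimensional components, whose interiors are disjoint.

Let $K\in\cC_0$ be one-dimensional, and let $p\in(\ri K)\cap K'$ for a component $K'\ne K$. The set $K'$ is not contained in the line of $K$, since otherwise $\ri K$ and $\ri K'$ would meet. Choose $q\in\ri K'$ off this line, so that $(p,q]\subset\ri K'$. Choose also $a,b\in\ri K$ with $p\in(a,b)$.

If there were uncountably many such $K$, one of the quadruples $(a,b,p,q)$ would be the limit of quadruples $(a_j,b_j,p_j,q_j)$ attached to pairwise distinct components $K_j\neq K$. Take affine coordinates in which $K$ lies on the horizontal axis, $p=(0,0)$ and $q=(0,1)$. Over a fixed small interval around $0$, and for large $j$, the segment $[a_j,b_j]$ is the graph of an affine function $f_j$. This function does not vanish there, and $f_j\to0$. If $f_j>0$, the segment meets $(p,q]$, so $K_j=K'$; this happens for at most one $j$. If $f_j<0$, then $(p_j,q_j]$ crosses $[a,b]$ for large $j$, so $K_j'=K$ and $q_j\in K$. This contradicts $q_j\to q$.

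\medskip\noindent\textbf{Step 3.}
Let $O$ be the union of the sets $\ri K$ over the components $K\notin\cC_0$. Each of these sets meets no other component. Put $J=K$ on such a set $\ri K$, and $J=*$ outside $O$. Put $\ell(x)=C(x)$ if $C(x)\notin\cC_0$, and $\ell(x)=*$ otherwise.

An atomless $\nu^K$ does not charge endpoints. So $\nu^K(\ri K)=1$ for $K\notin\cC_0$, while $\nu^K(O)=0$ for $K\in\cC_0$. Hence $\nu(O)=\mu(\ell\ne*)$. Under a maximal $\pi$ we have $Y\in C(X)$, so $Y\in O$ forces $\ell(X)=J(Y)\ne*$. The two events $\{Y\in O\}$ and $\{\ell(X)\ne*\}$ have the same probability, and therefore $\ell(X)=J(Y)$ a.s.

We check the hypothesis of Proposition \ref{pr glue}. For $l=K$, the conditional pair has the single component $K$ and the atomless second marginal $\nu^K$. Suppose that $l=*$ has positive probability. Any martingale coupling of the corresponding pair can be completed by the rest of $\pi$ into an element of $\cM(\mu,\nu)$. The components of this pair thus belong to $\cC_0$, and its second marginal is atomless. Proposition \ref{pr countable} applies in both cases.
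\end{proof}

\begin{Remark}
If $\mu$ is discrete and $\nu$ is atomless, density also holds for the $\infty$-Wasserstein distance. Indeed, the statement from \cite{DWW} used in Lemma \ref{le rounding} remains true for countably many labels \cite{KR}. It suffices to apply it on each cube of a fine grid, with one label per atom of $\mu$, matching masses and first moments.
\end{Remark}

Assumption \ref{ass H} alone is not sufficient in dimension three. The counterexample relies on the following lemma, a version of Losert's example \cite{Losert}. A short proof is given in Appendix \ref{app Losert}.

\begin{Lemma}\label{le Losert}
There are $[0,1]$-valued random variables $S,T$ with the following properties.
\begin{enumerate}
\item[(i)] The laws of $S$ given $T$ and of $T$ given $S$ are a.s.\ atomless.
\item[(ii)] If $g$ is bounded and Borel, and $\E[g(S,T)|S]=\E[g(S,T)|T]=0$, then $g(S,T)=0$ a.s.
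\end{enumerate}
\end{Lemma}

\begin{Theorem}\label{th negative}
For every $d\ge3$, there are compactly supported $\mu\preceq\nu$ on $\R^d$ with a unique martingale coupling $\pi$, such that $\pi_x$ is atomless for $\mu$-a.e.\ $x$ and $\pi$ is not Monge. In particular, Assumption \ref{ass H} holds and $\MM(\mu,\nu)$ is empty.
\end{Theorem}

\begin{proof}
It suffices to treat $d=3$. With $S,T$ from Lemma \ref{le Losert}, set
\[
\xi=(S,T,T^2-S^2),\qquad \xi^+=\E[\xi|S],\qquad \xi^-=\E[\xi|T].
\]
Let $\nu$ be the law of $\xi$, and $\mu$ the average of the laws of $\xi^+$ and $\xi^-$. Let $\pi\in\cM(\mu,\nu)$ be the average of the laws of $(\xi^+,\xi)$ and $(\xi^-,\xi)$. The function $Q(y)=y_1^2+y_3-y_2^2$ satisfies
\[
Q(\xi)=0,\qquad Q(\xi^+)=\operatorname{Var}(T|S)>0,\qquad Q(\xi^-)=-\operatorname{Var}(S|T)<0 .
\]
Thus $\pi_x$ is the law of $\xi$ given $S=x_1$ if $Q(x)>0$, and given $T=x_2$ if $Q(x)<0$. It is atomless by (i). The law of $Y$ given $C(X)$ is a mixture of these kernels, so Assumption \ref{ass H} holds.

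Let $\phi(y)=\max(y_1^2+y_3,\,y_2^2)$. Then $\phi(\xi)=\phi(\xi^-)=T^2$ and $\phi(\xi^+)=\E[T^2|S]$, so $\int\phi\ud\mu=\int\phi\ud\nu$. Consider any martingale coupling $(X,Y)$ of $\mu$ and $\nu$. Both expressions in the maximum agree at $Y$, so
\[
0=\E[\phi(Y)-\phi(X)]=\E\big[(Y_1-X_1)^2\1_{\{Q(X)>0\}}\big]+\E\big[(Y_2-X_2)^2\1_{\{Q(X)<0\}}\big].
\]
Hence $Y_1=X_1$ on $\{Q(X)>0\}$ and $Y_2=X_2$ on $\{Q(X)<0\}$.

Write $\P(Q(X)>0|Y)=g(Y_1,Y_2)$. For every Borel set $B$,
\[
\E[g(S,T)\1_B(S)]=\P(Q(X)>0,\ X_1\in B)=\tfrac12\P(S\in B).
\]
So $\E[g(S,T)|S]=\frac12$, and in the same way $\E[1-g(S,T)|T]=\frac12$. By (ii), $g(S,T)=\frac12$ a.s. In particular $X$ is not a function of $Y$. Finally, $\xi^+$ is a function of its first coordinate and $\xi^-$ of its second. Thus $Y$ and the sign of $Q(X)$ determine $X$, and the coupling is $\pi$.
\end{proof}

\section{Absolutely continuous setting: duality and applications}\label{se ac}

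In this section we drop Assumption \ref{ass H} and use instead a condition on $\nu$ alone.

\begin{Assumption}\label{ass ac}
The measure $\nu$ has a Lebesgue density $f$.
\end{Assumption}

We want to apply Corollary \ref{co criterion}. Disjointness of the components is not enough for this, because Lebesgue measure can have atomic conditional laws along a family of disjoint segments; see the discussion of Nikodym sets in \cite{GKL}. We exclude this behaviour by moving $\nu$ slightly towards $\mu$, with a small change in total variation.

\subsection{An interpolation obtained from the dual problem}

We write $m=\int|y|\ud\nu$.

\begin{Proposition}\label{pr interpolation}
Under Assumption \ref{ass ac}, there is a function $\omega$, depending only on $\nu$, with $\omega(\epsilon)\to0$ as $\epsilon\to0$ and with the following property. For every $\mu\preceq\nu$ and $\epsilon\in(0,1)$, there is a coupling $(X',Y)$ of $\mu$ and $\nu$, not necessarily a martingale, such that the law $\lambda$ of $Z=\epsilon X'+(1-\epsilon)Y$ satisfies
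\[
\mu\preceq\lambda\qquad\text{and}\qquad\|\lambda-\nu\|\le\omega(\epsilon).
\]
\end{Proposition}

\begin{proof}
We first treat one test function and a finitely supported $\mu$, in Steps 1 and 2. Step 3 removes both restrictions.

\medskip\noindent\textbf{Step 1.}
Let $\phi$ be strictly convex and Lipschitz. Let $\mu=\sum_{n=1}^Np_n\delta_{x_n}$, with distinct $x_n$ and $p_n>0$. Pick $a_n\in\partial\phi(x_n)$. Then
\begin{equation}\label{eq monotone}
(a_n-a_j)\cdot(x_n-x_j)>0\qquad(n\ne j).
\end{equation}
Consider the semi-discrete dual function (see \cite{AHA} and \cite[Section 3.2]{BCY})
\[
\R^N\ni\Phi\longmapsto\int\max_n\,(a_n\cdot y+\Phi^n)\,\nu(\mathrm dy)-\sum_np_n\Phi^n .
\]
It is continuous, and unchanged when the same constant is added to all $\Phi^n$. When $\max_n\Phi^n=0$, it is at least $|\Phi|_\infty\min_np_n-m\max_n|a_n|$. It therefore has a minimizer $\Phi$.

Let $\chi(y)$ be the first index maximizing $a_n\cdot y+\Phi^n$. The $a_n$ are distinct, so ties occur on a $\nu$-null set and the dual function is differentiable. The first order condition gives $\nu(\chi=n)=p_n$. We take $X'=x_{\chi(Y)}$, so that $Z=\fT(Y)$ with
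\[
\fT(y)=\epsilon x_{\chi(y)}+(1-\epsilon)y .
\]

Let $P^n(y)=\P(X=x_n|Y=y)$ under some martingale coupling. Integrating the inequality $a_{\chi(y)}\cdot y+\Phi^{\chi(y)}\ge\sum_nP^n(y)(a_n\cdot y+\Phi^n)$, we get
\[
\int a_{\chi(y)}\cdot y\,\nu(\mathrm dy)\ge\sum_np_n\,a_n\cdot x_n .
\]
By convexity, $\phi(\fT(y))\ge\phi(x_{\chi(y)})+(1-\epsilon)\,a_{\chi(y)}\cdot(y-x_{\chi(y)})$. Hence
\begin{equation}\label{eq one test}
\int\phi\ud\lambda\ge\int\phi\ud\mu .
\end{equation}

\medskip\noindent\textbf{Step 2.}
If $\chi(y)=n\ne j=\chi(y')$, then $(a_n-a_j)\cdot(y-y')\ge0$. With \eqref{eq monotone}, this gives $\fT(y)\neq\fT(y')$. So $\fT$ is injective, and it is a homothety of ratio $1-\epsilon$ on each set $\{\chi=n\}$. It follows that $\lambda$ has a density $\varrho$ with $\varrho\circ\fT=(1-\epsilon)^{-d}f$.

Since $\mu\preceq\nu$, we have $\int|\fT(y)-y|\,\nu(\mathrm dy)\le2m\epsilon$. Thus $|\fT(y)-y|\le\sqrt\epsilon$ outside a set of $\nu$-measure at most $2m\sqrt\epsilon$. For a continuous compactly supported $g\ge0$, put $g_\epsilon(y)=\min_{|y'-y|\le\sqrt\epsilon}g(y')$. A change of variables gives
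\[
\int\varrho\wedge g\ \ge\ (1-\epsilon)^d\int f\wedge(g\circ\fT)\ \ge\ (1-\epsilon)^d\int f\wedge g_\epsilon-2m\sqrt\epsilon .
\]
Consequently,
\[
\|\lambda-\nu\|=1-\int\varrho\wedge f\le\omega(\epsilon):=\inf_g\Big\{1-(1-\epsilon)^d\int f\wedge g_\epsilon+2m\sqrt\epsilon+\|f-g\|_{L^1}\Big\}.
\]
For each $g$, $\limsup_{\epsilon\to0}\omega(\epsilon)\le2\|f-g\|_{L^1}$. Hence $\omega(\epsilon)\to0$.

\medskip\noindent\textbf{Step 3.}
Let $\mu\preceq\nu$ be arbitrary. For a coupling $\gamma$ of $\mu$ and $\nu$, let $\lambda_\gamma$ be the corresponding law of $Z$. The set $\Gamma$ of couplings with $\|\lambda_\gamma-\nu\|\le\omega(\epsilon)$ is convex and compact, because total variation is weakly lower semicontinuous.

Conditional expectations on finite partitions give finitely supported $\mu_k\preceq\mu$ with $W_1(\mu_k,\mu)\to0$. For fixed $\phi$, apply Steps 1 and 2 to $\mu_k$ and extract a $W_1$-limit of the couplings. This yields an element of $\Gamma$ satisfying \eqref{eq one test}.

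The function $F(\gamma,\phi)=\int\phi\ud\lambda_\gamma-\int\phi\ud\mu$ is affine in each variable and continuous in $\gamma$. The strictly convex Lipschitz functions form a convex set. By the minimax theorem \cite{Fan},
\[
\max_{\gamma\in\Gamma}\inf_\phi F(\gamma,\phi)=\inf_\phi\max_{\gamma\in\Gamma}F(\gamma,\phi)\ge0 .
\]
So a single $\gamma\in\Gamma$ satisfies \eqref{eq one test} for all these $\phi$. Adding $t\sqrt{1+|y|^2}$ and letting $t\downarrow0$ extends the inequality to all convex Lipschitz functions. Hence $\mu\preceq\lambda_\gamma$.
\end{proof}

\subsection{Strassen's theorem without randomization}

The interpolation gives the following description of the components. We first draw the main theorem from it, and then give its proof.

\begin{Proposition}\label{pr structure}
Under Assumption \ref{ass ac}, there is a Borel map $J:\R^d\to\cK$ such that
\[
C(X)=J(Y)\quad\text{and}\quad Y\in\ri C(X)\qquad\text{a.s.\ under every }\pi\in\cM(\mu,\nu).
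\]
Moreover, $\nu^K:=\nu(\,\cdot\,|J=K)$ is atomless for a.e.\ component $K$ that is not a singleton.
\end{Proposition}

\begin{Theorem}\label{th main}
Let $d\ge1$, let $\nu$ be absolutely continuous, and let $\mu\preceq\nu$. Then $\MM(\mu,\nu)$ is a dense $G_\delta$ subset of $\cM(\mu,\nu)$. In particular, for $Y\sim\nu$, there is a Borel map $h:\R^d\to\R^d$ with
\[
h(Y)\sim\mu\qquad\text{and}\qquad\E[Y|h(Y)]=h(Y).
\]
\end{Theorem}

\begin{proof}
Proposition \ref{pr structure} provides the hypotheses of Corollary \ref{co criterion}, and $\cM(\mu,\nu)$ is nonempty by Strassen's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr structure}]
Step 1 constructs $J$. Step 2 shows that the interpolation stays within the components. Steps 3 and 4 exclude atoms.

\medskip\noindent\textbf{Step 1.}
Fix $\epsilon$, take $(X',Y,Z)$ and $\lambda$ from Proposition \ref{pr interpolation}, and pick $\sigma\in\cM(\mu,\lambda)$. Define
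\[
\kappa_z=\E\big[\epsilon\,\hat\pi_{X'}+(1-\epsilon)\,\delta_Y\,\big|\,Z=z\big],\qquad J_\epsilon(z)=\cs(\kappa_z).
\]
Then $\kappa$ is a martingale kernel sending $\lambda$ to $\nu$, and $C(X')\subset J_\epsilon(Z)$ a.s. By Lemma \ref{le overlap}, $J_\epsilon(z)\subset C(x)$ for $\sigma$-a.e.\ $(x,z)$. These two inclusions give opposite inequalities between $\int u(J_\epsilon)\ud\lambda$ and $\int u(C)\ud\mu$. The integrals are therefore equal, and \eqref{eq nested} yields
\begin{equation}\label{eq cycle}
C(X')=J_\epsilon(Z)\ \text{ a.s.},\qquad J_\epsilon(z)=C(x)\ \text{ for $\sigma$-a.e. }(x,z).
\end{equation}

Let $\pi\in\cM(\mu,\nu)$, and let $r,\tilde\kappa$ be as in Lemma \ref{le overlap}. Since $\lambda(r=0)=\nu(r=1)=0$, we have
\[
\nu(r=0)\le\omega(\epsilon),\qquad\lambda(r=1)\le\omega(\epsilon).
\]
The lemma gives $J_\epsilon(y)\subset C(x)$ for $\pi$-a.e.\ $(x,y)$ with $r(y)>0$. By \eqref{eq nested},
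\begin{align*}
\int\mathsf d(J_\epsilon(y),C(x))\ud\pi
&\le\int u(J_\epsilon)\ud\nu-\int u(C)\ud\mu+2\omega(\epsilon)\\
&=\int u(J_\epsilon)\ud(\nu-\lambda)+2\omega(\epsilon)\le3\omega(\epsilon).
\end{align*}
So under every $\pi$, $C(X)$ is the limit in probability of $J_\epsilon(Y)$. The maps $J_\epsilon$ do not depend on $\pi$. They thus converge in $\nu$-probability to a Borel map $J$, and $C(X)=J(Y)$ under every martingale coupling. In particular, $y\in J(y)$ for $\nu$-a.e.\ $y$.

\medskip\noindent\textbf{Step 2.}
Apply the identity $C(X)=J(Y)$ to the composition of $\frac12(\sigma+\hat\pi)$ with $\tilde\kappa$. Together with \eqref{eq cycle}, it shows that $\tilde\kappa_z$ is carried by $\{y:J(y)=J_\epsilon(z)\}$ for $\lambda$-a.e.\ $z$. From the definitions of $\kappa$ and $\tilde\kappa$, we deduce that $J(Y)=J_\epsilon(Z)$ a.s., and that $J(Z)=J_\epsilon(Z)$ a.s.\ on $\{r(Z)<1\}$. The triple of Proposition \ref{pr interpolation} therefore satisfies
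\begin{equation}\label{eq same}
C(X')=J(Y)\ \text{ a.s.},\qquad \P\big(J(Z)\ne J(Y)\big)\le\omega(\epsilon).
\end{equation}
We have $X'\in\ri C(X')$ and $Y\in C(X')$, hence $Z\in\ri C(X')$. So the set $\{z:z\notin\ri J(z)\}$ has $\lambda$-measure at most $\omega(\epsilon)$, and $\nu$-measure at most $2\omega(\epsilon)$. It is thus $\nu$-null, which completes the proof of the first assertion.

\medskip\noindent\textbf{Step 3.}
We reduce to the case where $\mu(\,\cdot\,|C=K)$ is atomless for a.e.\ $K$ that is not a singleton. Let $(X,Y)\sim\hat\pi$, let $G$ be an independent standard Gaussian vector, and set
\[
\tilde X=\E[Y|X,Y+G].
\]
Then $(X,\tilde X,Y)$ is a martingale. Let $\tilde\mu$ be the law of $\tilde X$, and let $\tilde C,\tilde J$ be the maps attached to the pair $(\tilde\mu,\nu)$.

The law of $Y$ given $(X,Y+G)$ is equivalent to $\hat\pi_X$, and $Y\in\tilde C(\tilde X)$ a.s. Hence $C(X)\subset\tilde C(\tilde X)$. The reverse inclusion follows from Lemma \ref{le overlap}, with $\sigma$ the law of $(X,\tilde X)$ and $\kappa$ the kernel of a maximal coupling of $(\tilde\mu,\nu)$. So $\tilde C(\tilde X)=C(X)$ a.s., and $\tilde J=J$ $\nu$-a.e.

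Given $X=x$, the vector $Y+G$ has a density, and $\tilde X=\nabla\Lambda_x(Y+G)$ with
\[
\Lambda_x(w)=\log\int e^{w\cdot y-|y|^2/2}\,\hat\pi_x(\mathrm dy).
\]
If $\hat\pi_x$ is not a Dirac mass, $\nabla\Lambda_x$ is real analytic and nonconstant, so its level sets are Lebesgue-null. The law of $\tilde X$ given $X$, and hence given $C(X)$, is therefore atomless whenever $C(X)$ is not a singleton. Since $J$ is unchanged, we may replace $\mu$ by $\tilde\mu$.

\medskip\noindent\textbf{Step 4.}
We must show that the Borel set
\[
A=\big\{y:\ J(y)\text{ is not a singleton and }\nu^{J(y)}(\{y\})>0\big\}
\]
is $\nu$-null. Take again the triple $(X',Y,Z)$. For every $L$-Lipschitz $g:\R^d\to[0,1]$,
\[
\E|\1_A(Z)-\1_A(Y)|\le2\|\1_A-g\|_{L^1(\nu)}+\omega(\epsilon)+2Lm\epsilon .
\]
Such functions approximate $\1_A$ in $L^1(\nu)$, so the left side tends to $0$ with $\epsilon$. By \eqref{eq same}, the probability of
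\[
E_\epsilon=\{Y\in A,\ Z\in A,\ J(Z)=J(Y)\}
\]
tends to $\nu(A)$. On $E_\epsilon$, both $Y$ and $Z$ are atoms of $\nu^K$, where $K=C(X')$ is not a singleton. Thus $X'=(Z-(1-\epsilon)Y)/\epsilon$ belongs to a countable set determined by $K$. By Step 3, the law of $X'$ given $K$ is atomless, so $\P(E_\epsilon)=0$. Hence $\nu(A)=0$.
\end{proof}

\subsection{Applications}

We record three consequences. In dimension one, they follow from \cite{NWZ}.

\begin{Corollary}
\begin{enumerate}
\item[(i)] If an integrable state $Y\in\R^d$ has a density, every distribution of posterior means induced by a randomized signal is also induced by a deterministic signal.
\item[(ii)] If $\mu\preceq\nu$, $\nu$ has a density, and $c$ is continuous with at most linear growth, then
\[
\max_{\pi\in\cM(\mu,\nu)}\int c\ud\pi=\sup_{\pi\in\MM(\mu,\nu)}\int c\ud\pi .
\]
\item[(iii)] If $\mu_0\preceq\mu_1\preceq\cdots$ and $\mu_k$ has a density for $k\ge1$, there is a martingale $(X_k)$ with these marginals such that $(X_0,\dots,X_{k-1})$ is a function of $X_k$ for every $k\ge1$.
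\end{enumerate}
\end{Corollary}

\begin{proof}
For (i), Jensen's inequality places the law of any posterior mean below that of $Y$, and Theorem \ref{th main} provides the signal $h(Y)$. Assertion (ii) follows from density for $W_1$. For (iii), take the Markov chain whose consecutive pairs have laws in $\MM(\mu_{k-1},\mu_k)$.
\end{proof}

\section{Conclusion}

We have shown that martingale couplings in $\R^d$ can be approximated by Monge couplings with exactly the same marginals whenever the second marginal has a density. Under the hypothesis of Nutz, Wang and Zhang, the same holds in the plane, and in any dimension if there is no boundary mass or if there are countably many components. In dimension three, uncountably many components sharing boundary points can force randomization. The positive results rest on two semi-discrete tools: the rounding of a finite label, and the finite-dimensional dual problem.

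Two questions remain. The first is to characterize the singular $\nu$ for which the conclusion of Theorem \ref{th main} holds for every $\mu\preceq\nu$. The second is to treat a continuum of marginals, where a label would have to be rounded consistently at uncountably many dates.

\appendix

\section{Stability of the convex order}\label{app stability}

We prove Lemma \ref{le stability}. There is nothing to prove if $K$ is a point. Otherwise we work in the affine hull of $K$, so that $K$ has nonempty interior. Let $A$ be the support of $\alpha$, fix $x_0\in A$, and choose $t>0$ such that the closed $t$-neighbourhood $A^t$ of $A$ is contained in $K$.

Suppose that the lemma fails. There are then probabilities $\beta_j\to\beta$ in $W_1$, all with the barycenter of $\alpha$, and convex Lipschitz functions $\phi_j$ with
\[
\int\phi_j\ud\beta_j<\int\phi_j\ud\alpha .
\]
By mollification we may take $\phi_j$ of class $C^1$. Subtracting its tangent at $x_0$, we may assume that $\phi_j(x_0)=0$ and $\nabla\phi_j(x_0)=0$. Put
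\[
\psi_j(y)=\max_{x\in A}\big\{\phi_j(x)+\nabla\phi_j(x)\cdot(y-x)\big\}.
\]
Then $0\le\psi_j\le\phi_j$, with $\psi_j=\phi_j$ on $A$. Hence $\int\psi_j\ud\beta_j<\int\psi_j\ud\alpha$. If $\nabla\phi_j$ vanished on $A$, the function $\psi_j$ would be constant, which this inequality excludes. We may thus rescale so that $\max_A|\nabla\phi_j|=1$, the maximum being attained at some $x_j$. Then $\psi_j$ is $1$-Lipschitz, and $\psi_j(x_j+t\nabla\phi_j(x_j))\ge t$.

Along a subsequence, $\psi_j$ converges locally uniformly to a convex $1$-Lipschitz function $\psi$. Using $W_1(\beta_j,\beta)\to0$ and dominated convergence, we get
\[
\psi\ge0,\qquad\psi(x_0)=0,\qquad\max_{A^t}\psi\ge t,\qquad\int\psi\ud\beta\le\int\psi\ud\alpha .
\]
The last inequality forces equality in Jensen's inequality for $\pi_x$, for $\alpha$-a.e.\ $x$. For such an $x$, the function $\psi$ agrees with a supporting affine function on the support of $\pi_x$, hence on $\cs(\pi_x)=K$. A nonnegative affine function on $K$ that vanishes at the interior point $x_0$ is zero. This contradicts $\max_{A^t}\psi\ge t$. \qed

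\section{Proof of Lemma \ref{le Losert}}\label{app Losert}

The properties are invariant under Borel isomorphisms, so we may construct $S=(S_k)_{k\ge0}$ and $T=(T_k)_{k\ge0}$ with values in $\R^{\mathbb N}$.

Let $T_0,S_0,S_1,\dots$ be independent standard Gaussian variables, and set $\mathcal H_k=\sigma(T_0,S_0,\dots,S_k)$. Take a countable algebra contained in $\bigcup_k\mathcal H_k$ that generates $\mathcal H_\infty$. Enumerate it, with repetitions, as $(B_k)_{k\ge1}$ with $B_k\in\mathcal H_{k-1}$. Define
\[
T_k=S_k+2^{-k}\1_{B_k},\qquad k\ge1 .
\]

For $g$ as in (ii), we have $\E[g(S,T)\1_{B_k}]=2^k\,\E[g(S,T)(T_k-S_k)]=0$ for all $k$. Hence $g(S,T)=0$ a.s.

For (i), $T_0$ is independent of $S$, so the law of $T$ given $S$ is atomless. By induction, $\mathcal H_k=\sigma(S_0,T_0,\dots,T_k)$. The law of $(S_0,T_0,\dots,T_k)$ therefore has the density
\[
\prod_{j=1}^k\exp\big(c_jt_j-c_j^2/2\big)
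\]
with respect to the standard Gaussian measure, where $c_j\in\{0,2^{-j}\}$ is a function of $(s_0,t_0,\dots,t_{j-1})$. Under the Gaussian product measure, these densities form a martingale whose second moments are at most $\exp(\sum_j4^{-j})$. The law of $(S_0,T)$ is thus absolutely continuous with respect to that product measure. It follows that $S_0$ has a density given $T$, so the law of $S$ given $T$ is atomless. \qed

\end{document}
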